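\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\renewcommand{\thelemma}{S\arabic{lemma}}
\setlist[enumerate]{label=(\roman*)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Qp}{\widehat Q^{\mathrm{pca}}}
\newcommand{\Qe}{\widehat Q^{\mathrm{ex}}}
\newcommand{\Qs}{\widehat Q^{\mathrm{sur}}}
\newcommand{\as}{a_\star}
\newcommand{\top@}{}

\title{\bf Exact Distributionally Robust PCA:\\ Spectral Solution and Dimension-Free Limit Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

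\begin{document}
\maketitle

\begin{abstract}
We study the principal subspace that minimises worst-case reconstruction risk over a weighted Wasserstein ball. Xu, Wood and Yang (2026) replaced this risk by a surrogate upper bound. They proved a central limit theorem for the surrogate estimator in fixed dimension, under a simple-eigenvalue condition. We show that the original problem needs no relaxation: it reduces to a generalised eigenvalue problem and a search over one scalar. With a data-adaptive geometry and the profile-calibrated radius, the exact estimator equals sample PCA plus an explicit drift of order $n^{-1/2}$, and it satisfies a central limit theorem. This holds under a fourth-moment condition, without the simple-eigenvalue condition, whenever the effective rank is $o(n)$ and the sample covariance is consistent. We also remove the simple-eigenvalue condition from the theory of the surrogate, whose limit can then be non-Gaussian, and extend that theory to effective rank $o(\sqrt n)$. Both ranges are sharp. Under explicit non-degeneracy conditions, the surrogate becomes inconsistent at effective rank of order $\sqrt n$, and the exact estimator only at order $n$.
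\end{abstract}

\section{Introduction}

Principal component analysis (PCA) approximates centred observations $X_1,\dots,X_n\in\R^p$ by a subspace of dimension $r<p$. Put $s=p-r$, let $\mathcal G_s$ be the set of orthogonal projectors of rank $s$, and let $S=n^{-1}\sum_iX_iX_i^\top$. The PCA residual projector $\Qp$ minimises $\tr(SQ)$ over $\mathcal G_s$. Its limit theory for fixed $p$ goes back to \citet{And63}. In growing dimension the relevant quantity is the effective rank of the population covariance $\Sigma$, that is, its trace divided by its largest eigenvalue. For Gaussian data, \citet{KL16} proved asymptotic normality of bilinear forms of sample spectral projectors when the effective rank is $o(n)$. Beyond that range PCA can be inconsistent \citep{JL09}.

Distributionally robust optimisation (DRO) replaces an empirical risk by its supremum over a neighbourhood of the empirical law $\widehat{\mathbb P}_n$ \citep{BM19,GK23}. Let $G$ be positive definite, and let $W_{2,G}$ be the order-two Wasserstein distance with cost $(x-y)^\top G(x-y)$. The exact DRO-PCA problem with radius $\delta$ is to minimise
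\[
\Phi(Q)=\sup\bigl\{\E_{Z\sim\mathbb P}(Z^\top QZ):W_{2,G}(\mathbb P,\widehat{\mathbb P}_n)\le\delta\bigr\},\qquad Q\in\mathcal G_s .
\]
\citet{Vu22} studied a related model for fair PCA, and \citet{WLC25} showed that the Euclidean cost returns ordinary PCA. \citet{XWY26} introduced the weighted problem. They bounded $\Phi(Q)^{1/2}$ by the surrogate
\[
\mathcal J(Q)=\sqrt{\tr(SQ)}+\delta\sqrt{\rho_G(Q)},\qquad \rho_G(Q)=\lambda_{\max}(G^{-1/2}QG^{-1/2}),
\]
estimated $G$ from the data, and chose $\delta$ by robust Wasserstein profile inference (RWPI; \citealp{BKM19}).

The main result of \citet[Theorems 7 and 8]{XWY26} is a central limit theorem, with a drift, for the minimiser of $\mathcal J$. It requires that $p$ be fixed and that the eigenvalue defining $\rho_G$ be simple at the population projector. For the minimiser of $\Phi$ they prove only consistency. They leave open both the high-dimensional theory and a finer comparison of the two criteria. More recently, \citet{LWL26} described the weighted problem as lacking an exact finite-dimensional reformulation in general, and turned to the order-infinity distance.

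General limit theorems for Wasserstein DRO estimators are given by \citet{BMS22}; see also the sensitivity analysis of \citet{BDOW21}. The theorem of Blanchet, Murthy and Si assumes a convex loss, a fixed cost and a fixed dimension, so it does not apply here. Its bias formula, evaluated formally, does predict the fixed-dimensional form of our drift for the exact estimator.

This paper answers both questions of \citet{XWY26}. Its contributions are the following.

\begin{enumerate}
\item \textit{Methodology}. The global minimisers of $\Phi$ are spanned by generalised eigenvectors of the pair $(S,I-tG^{-1})$ for a suitable scalar $t$ (Theorem~\ref{thm:pencil}). This gives a global algorithm, and a finite-sample expansion whose constants do not depend on $p$ (Theorem~\ref{thm:finite}).

\item \textit{Calibration}. The plug-in RWPI radius remains correct to first order for effective rank $o(n)$ (Theorem~\ref{thm:radius}).

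\item \textit{Theory}. In the same range, and with no simplicity condition, the exact estimator satisfies a central limit theorem with an explicit drift (Theorem~\ref{thm:exact}). Theorem~\ref{thm:sur} extends the surrogate theory to multiple eigenvalues and to effective rank $o(\sqrt n)$. It contains the main theorem of \citet{XWY26} as a special case. The two drifts generally differ, even in fixed dimension.

\item \textit{Sharpness}. Neither range can be enlarged (Theorem~\ref{thm:sharp}). Between the two thresholds, passing to the surrogate can turn a consistent estimator into an inconsistent one. This happens in a rank-one Gaussian model with one of the geometries proposed by \citet{XWY26}.
\end{enumerate}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the Frobenius and nuclear norms, and $\langle A,B\rangle=\tr(A^\top B)$. Stochastic orders of matrices refer to the Frobenius norm. The symbol $\Rightarrow$ denotes convergence in distribution. Constants $c,C>0$ may change from line to line and never depend on $n$ or $p$.

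Section~\ref{sec:exact} solves the exact problem, Section~\ref{sec:cal} treats the radius, and Section~\ref{sec:asy} gives the limit theorems. Section~\ref{sec:geo} applies them to specific geometries. All proofs are in the supplementary material that follows the references.

\section{Exact solution of weighted Wasserstein DRO-PCA}\label{sec:exact}

This section is deterministic. Let $H=G^{-1}$ have eigenvalues $\gamma_1\ge\dots\ge\gamma_p$, and put $\kappa=\gamma_1/\gamma_p$. Let $S$ have eigenvalues $\widehat\theta_1\ge\dots\ge\widehat\theta_p$ and orthonormal eigenvectors $\widehat u_1,\dots,\widehat u_p$. Define
\[
a(Q)=\tr(SQ),\quad b(Q)=\tr(QSQH),\quad \widehat a=a(\Qp),\quad \widehat b=b(\Qp),\quad
\varepsilon=\frac{\gamma_1\delta}{(\gamma_p\widehat a)^{1/2}} .
\]
Thus $\varepsilon$ measures the radius relative to the residual variation. We set $\varepsilon=\infty$ if $\widehat a=0$.

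For $\delta>0$, Wasserstein duality gives \citep[Section 2]{XWY26}
\[
\Phi(Q)=\inf_{\lambda>\rho_G(Q)}\Bigl[\lambda\delta^2+\lambda\tr\bigl\{G^{1/2}SG^{1/2}\,\mathsf S(\lambda I-\mathsf S)^{-1}\bigr\}\Bigr],\qquad \mathsf S=H^{1/2}QH^{1/2}.
\]
Write $Q=VV^\top$ with $V^\top V=I_s$, and put $t=1/\lambda$ and $B_t=I-tH$. Since $\mathsf S(I-t\mathsf S)^{-1}=H^{1/2}V(V^\top B_tV)^{-1}V^\top H^{1/2}$, we obtain
\begin{equation}\label{eq:dual}
\Phi(Q)=\inf_{t>0:\ V^\top B_tV\succ0}f_Q(t),\qquad
f_Q(t)=\frac{\delta^2}{t}+\tr\bigl\{(V^\top B_tV)^{-1}V^\top SV\bigr\}.
\end{equation}
For fixed $t$, the last term is a ratio-trace criterion, and such criteria are minimised by generalised eigenvectors \citep{Fan49,KV95}. It therefore pays to minimise over $Q$ before minimising over $t$.

\begin{theorem}\label{thm:pencil}
Let $\delta>0$. Suppose that either {\rm(a)} $S\succ0$, and put $t_+=1/\gamma_{r+1}$, or {\rm(b)} $\varepsilon<1$, and put $t_+=1/\gamma_1$. For $0<t<t_+$, let $\psi(t)$ be the sum of the $s$ smallest non-negative eigenvalues $\mu$ of
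\begin{equation}\label{eq:pencil}
Sv=\mu B_tv .
\end{equation}
Let $\mathcal Q(t)$ be the set of $Q\in\mathcal G_s$ whose range has a basis of eigenvectors for these $s$ eigenvalues.
\begin{enumerate}
\item We have
\[
\min_{Q\in\mathcal G_s}\Phi(Q)=\min_{0<t<t_+}\{\delta^2/t+\psi(t)\}.
\]
A projector minimises $\Phi$ if and only if it belongs to $\mathcal Q(t)$ for some minimising $t$.
\item Let $\beta>0$ and $t_-=\delta/\{(\gamma_1\widehat a)^{1/2}+2\gamma_1\delta\}$. Let $\tilde t$ minimise $\delta^2/t+\psi(t)$ over those points $t_-(1+\beta)^k$, $k=0,1,\dots$, that are below $t_+$ and at most $3\kappa t_-$. Then every $Q\in\mathcal Q(\tilde t)$ satisfies
\[
\Phi(Q)-\widehat a\le(1+\beta)(\min\Phi-\widehat a).
\]
\end{enumerate}
\end{theorem}

Part (ii) uses at most $1+\log(3\kappa)/\log(1+\beta)$ eigenvalue problems, whatever the values of $n$, $p$ and $\delta$.

\begin{remark}\label{rem:ridge}
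If $S$ is singular and $\varepsilon\ge1$, case (a) can be applied to $S+\tau I$. This replacement increases $\Phi(Q)^{1/2}$ by at most $(s\tau)^{1/2}$ for every $Q$. Hence every instance can be solved globally to any prescribed accuracy.
\end{remark}

When $\widehat\theta_r>\widehat\theta_{r+1}$, define
\begin{equation}\label{eq:D}
D(S,H)=-\sum_{i\le r<j}\frac{\widehat\theta_j\,\widehat u_i^\top H\widehat u_j}{\widehat\theta_i-\widehat\theta_j}\,
\bigl(\widehat u_i\widehat u_j^\top+\widehat u_j\widehat u_i^\top\bigr).
\end{equation}
The next result identifies this matrix as the direction in which robustness moves the PCA solution.

\begin{theorem}\label{thm:finite}
Let $\delta>0$, $\widehat a>0$ and $\omega=\widehat\theta_{r+1}/\widehat\theta_r<1$. Suppose that $\zeta=\sqrt r\,\varepsilon/(1-\omega)\le1/10$, and put $t_0=\delta/\widehat b^{1/2}$. Then $\|t_0D(S,H)\|_F\le\sqrt2\,\zeta$, and every minimiser $Q$ of $\Phi$ satisfies
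\[
\bigl\|Q-\Qp-t_0D(S,H)\bigr\|_F\le C\zeta^2
\]
with an absolute constant $C$. The same bound holds for every $Q\in\mathcal Q(t_0)$.
\end{theorem}

Only the relative eigengap enters the bound. The rank $r$ is arbitrary here, and $p$ may exceed $n$.

\section{Data-driven calibration}\label{sec:cal}

From now on $X_1,\dots,X_n$ are independent, identically distributed and centred. The rank $r$ and the level $\alpha\in(0,1)$ are fixed, while $p$ and the law of $X_1$ may depend on $n$. Write
\[
\Sigma=\Gamma\diag(\Lambda_1,\Lambda_2)\Gamma^\top,\qquad \Gamma=[U_\star,U_{\star,\perp}],\qquad Q_\star=U_{\star,\perp}U_{\star,\perp}^\top,\qquad \as=\tr\Lambda_2 ,
\]
where $\Gamma$ is orthogonal, the eigenvalues are $\theta_1\ge\dots\ge\theta_p$, and $\Lambda_1$ contains the first $r$ of them. Put $\xi_i=U_\star^\top X_i$ and $\eta_i=U_{\star,\perp}^\top X_i$. For a $p\times p$ matrix $M$, let $M_{11},M_{12},M_{21},M_{22}$ be the blocks of $\Gamma^\top M\Gamma$. The estimated transport matrix is $\widehat G_n\succ0$, and $\widehat H=\widehat G_n^{-1}$.

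\begin{assumption}\label{ass:model}
There are constants $0<c_0<C_0$ for which the following hold.
\begin{enumerate}
\item $\theta_1\le C_0$, $\theta_r-\theta_{r+1}\ge c_0$ and $\as\ge c_0$.
\item The variables $(v^\top X_1)^4/(v^\top\Sigma v)^2$, indexed by $n$ and by the vectors $v$ with $v^\top\Sigma v>0$, are uniformly integrable.
\item $\|\widehat G_n-G\|\to0$ in probability, where $G=H^{-1}$ is deterministic, may depend on $n$, and has eigenvalues in $[c_0,C_0]$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{ass:dim}
$\as=o(n)$, and $\|S-\Sigma\|\to0$ in probability.
\end{assumption}

Under Assumption~\ref{ass:model}(i), $\as$ has the order of the effective rank. If the law of $X_1$ is fixed, Assumption~\ref{ass:model}(ii) is equivalent to $\E\|X_1\|^4<\infty$, and Assumption~\ref{ass:dim} is automatic. Both assumptions are therefore implied by those of \citet{XWY26}. For sub-Gaussian data, meaning $\|v^\top X_1\|_{\psi_2}^2\le C_0\,v^\top\Sigma v$ for all $v$, Assumption~\ref{ass:model}(ii) holds and $\E\|S-\Sigma\|\le C\max\{(\as/n)^{1/2},\as/n\}$ \citep{KL17}. In that case Assumption~\ref{ass:dim} says only that $\as=o(n)$.

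We use the calibration of \citet{XWY26} without change. Let $h(x)=\vect(U_{\star,\perp}^\top xx^\top U_\star)$, with Jacobian $J(x)$, and put
\[
\Sigma_h=\Var h(X_1),\qquad A=\E\{J(X_1)HJ(X_1)^\top\},\qquad
R_n=\inf\bigl\{W_{2,\widehat G_n}^2(\mathbb P,\widehat{\mathbb P}_n):\E_{\mathbb P}h=0\bigr\}.
\]
The matrix $A$ is always positive definite (Lemma~\ref{lem:mom}), so this need not be assumed. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\Psi=A^{-1/2}\Sigma_hA^{-1/2}$. Let $q_n$ be the $(1-\alpha)$-quantile of $T_n=\sum_j\lambda_j\chi_j^2$, where the $\chi_j^2$ are independent chi-square variables with one degree of freedom.

The plug-in quantile $\widehat q_n$ is obtained by replacing $\Gamma$ with the sample eigenbasis, $H$ with $\widehat H$, and expectations with sample means. The radius is $\widehat\delta_n=(\widehat q_n/n)^{1/2}$. We write $\Qe$ and $\Qs$ for any measurable minimisers of $\Phi$ and $\mathcal J$ with transport matrix $\widehat G_n$ and radius $\widehat\delta_n$. The quantities $\varepsilon$, $\kappa$ and $\widehat b$ are now evaluated at this pair.

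\begin{theorem}\label{thm:radius}
\begin{enumerate}
\item For every sample with $\widehat a>0$,
\[
\varepsilon^2\le\frac{r\kappa^2}{\alpha}\,\frac{\max_i\|\Qp X_i\|^2}{\sum_i\|\Qp X_i\|^2}.
\]
\item Under Assumptions~\ref{ass:model} and \ref{ass:dim}, $c\tr\Sigma_h\le q_n\le C\as$ and $\widehat q_n=q_n+o_p(\as)$.
\item Under the same assumptions, the $(1-\alpha)$-quantile of $nR_n$ is $q_n+o(\as)$.
\end{enumerate}
\end{theorem}

By parts (ii) and (iii), the plug-in rule estimates the radius that RWPI prescribes, to first order, throughout the range $\as=o(n)$. The radius has order at most $(\as/n)^{1/2}$, so that $\varepsilon=O_p(n^{-1/2})$.

\begin{remark}\label{rem:anyp}
Part (i) and Theorem~\ref{thm:finite} involve neither assumption. Suppose only that $\kappa$, $(1-\omega)^{-1}$ and $\max_i\|\Qp X_i\|^2/\widehat a$ are $O_p(1)$. Then, for any sequence of dimensions,
\[
\Qe=\Qp+\widehat\delta_n\widehat b^{-1/2}D(S,\widehat H)+O_p(n^{-1}),
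\]
and the middle term is $O_p(n^{-1/2})$. This statement does not require PCA to be consistent.
\end{remark}

\section{Asymptotic theory}\label{sec:asy}

For $K\in\R^{r\times s}$ put $\cL K=\Lambda_1K-K\Lambda_2$. This operator is self-adjoint, with eigenvalues in $[c_0,C_0]$. Put $b_\star=\tr(H_{22}\Lambda_2)$ and
\begin{equation}\label{eq:drift}
\Delta_n=\Bigl(\frac{q_n}{b_\star}\Bigr)^{1/2}D(\Sigma,H)
=-\Bigl(\frac{q_n}{b_\star}\Bigr)^{1/2}\,\Gamma
\begin{pmatrix}0&\cL^{-1}(H_{12}\Lambda_2)\\ \{\cL^{-1}(H_{12}\Lambda_2)\}^\top&0\end{pmatrix}\Gamma^\top .
\end{equation}
The following theorem is our main result.

\begin{theorem}\label{thm:exact}
Suppose that Assumptions~\ref{ass:model} and \ref{ass:dim} hold.
\begin{enumerate}
\item We have $\|\Delta_n\|_F\le C$ and
\[
\bigl\|\sqrt n(\Qe-\Qp)-\Delta_n\bigr\|_F\to0\quad\text{in probability}.
\]
In particular, $\|\Qe-Q_\star\|_F=O_p\{(\as/n)^{1/2}\}$.
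\item There are deterministic matrices $\mathcal B_n$, not depending on the geometry or the radius, with $\|\mathcal B_n\|\le C\as/n$ and the following property. For every deterministic sequence of symmetric matrices $M=M_n$ with $\|M\|_*\le C$,
\[
\bigl\langle M,\sqrt n(\Qe-Q_\star-\mathcal B_n)-\Delta_n\bigr\rangle
=-\frac2{\sqrt n}\sum_{i=1}^n\xi_i^\top(\cL^{-1}M_{12})\eta_i+o_p(1).
\]
This converges in distribution to $N(0,\sigma^2)$ whenever $4\Var\{\xi_1^\top(\cL^{-1}M_{12})\eta_1\}\to\sigma^2$. If $(\xi_1,\eta_1)$ and $(-\xi_1,\eta_1)$ have the same law, the off-diagonal blocks of $\mathcal B_n$ vanish.
\item If the law of $X_1$ and the matrix $G$ are fixed, so that $q_n=q$, then
\[
\sqrt n(\Qe-Q_\star)\Rightarrow\Gamma\begin{pmatrix}0&\Xi\\\Xi^\top&0\end{pmatrix}\Gamma^\top,\qquad
\Xi=-\cL^{-1}\bigl\{Z+(q/b_\star)^{1/2}H_{12}\Lambda_2\bigr\},
\]
where $Z$ is the Gaussian limit of $\sqrt nS_{12}$.
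\end{enumerate}
\end{theorem}

The matrix $\mathcal B_n$ is the bias of ordinary PCA, which is also present in the Gaussian theory of \citet{KL16}. It is negligible when $\as=o(\sqrt n)$. For Gaussian or elliptical data it does not affect the tangent directions at $Q_\star$, anywhere in the range $\as=o(n)$. Part (i) shows that $\Delta_n$ is the whole effect of robustification at the root-$n$ scale. No rate of convergence is required of $\widehat G_n$.

We turn to the surrogate. As in \citet{XWY26}, let $Q(K)$ be the projector onto the range of $\Gamma(K^\top,I_s)^\top$. Put
\[
\ell=\rho_G(Q_\star)=\lambda_{\max}(H_{22}),\qquad m_n=\Bigl(\frac{\as q_n}{n\ell}\Bigr)^{1/2}.
\]
We say that $\ell$ is \emph{separated} if all other eigenvalues of $H_{22}$, counted with multiplicity, are at most $\ell-c_0$. In that case $w$ denotes a unit eigenvector of $H_{22}$ for $\ell$.

\begin{theorem}\label{thm:sur}
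Suppose that Assumptions~\ref{ass:model} and \ref{ass:dim} hold and that $\as=o(\sqrt n)$. With probability tending to one, $\Qs=Q(\widehat K)$ for a unique $\widehat K$, and the following hold.
\begin{enumerate}
\item $\widehat K=\widetilde K+o_p(\as/\sqrt n)$, where $\widetilde K$ minimises the strongly convex function
\[
F_n(K)=2\langle S_{12},K\rangle+\langle K,\cL K\rangle+m_n\lambda_{\max}\bigl(\widehat H_{22}+H_{21}K+K^\top H_{12}\bigr).
\]
\item If $\ell$ is separated, then
\[
\widehat K=-\cL^{-1}(S_{12}+m_nH_{12}ww^\top)+o_p(\as/\sqrt n).
\]
\item Let the law of $X_1$ and the matrix $G$ be fixed, and suppose that $\sqrt n(S_{12},\widehat H_{22}-H_{22})\Rightarrow(Z,\Theta)$. Let the columns of $W$ be an orthonormal basis of the eigenspace of $H_{22}$ for $\ell$. Then $\sqrt n\widehat K$ converges in distribution to
\[
\argmin_{\Xi}\Bigl[2\langle Z,\Xi\rangle+\langle\Xi,\cL\Xi\rangle+(\as q/\ell)^{1/2}\lambda_{\max}\bigl\{W^\top(\Theta+H_{21}\Xi+\Xi^\top H_{12})W\bigr\}\Bigr].
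\]
\end{enumerate}
\end{theorem}

For a fixed law, part (ii) gives Theorems 7 and 8 of \citet{XWY26}. In their notation, $H_\star=\as^{-1/2}\cL$, $\tau_\alpha=q^{1/2}$ and $g_G=\ell^{-1/2}H_{12}ww^\top$. The proof uses the radius only through $\widehat q_n=q_n+o_p(\as)$, so it also covers the other preliminary estimators that they allow.

\begin{remark}
The surrogate drift is obtained from \eqref{eq:drift} by replacing $\Lambda_2$ with $\as ww^\top$, both in $H_{12}\Lambda_2$ and in $b_\star$. The surrogate thus behaves as if all residual variance lay in the single most exposed direction. The two estimators are not root-$n$ equivalent in general. For example, their drifts differ whenever $q_n>0$ and $H_{12}\Lambda_2$ has rank at least two.
\end{remark}

\begin{remark}
Without simplicity the surrogate need not be asymptotically normal. Take $r=1$, $X_1\sim N(0,\diag(2,1,1))$ and $\widehat H=H=I_3+\frac12(e_1e_2^\top+e_2e_1^\top)$. The penalty in part (iii) is then $k(\Xi_1+\|\Xi\|)$, with $k=(q/2)^{1/2}$. The limit equals zero exactly when $\|2Z+(k,0)\|\le k$, an event of probability strictly between zero and one. The exact estimator remains asymptotically normal in this example.
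\end{remark}

The last theorem shows that both dimension ranges are best possible. Its moment condition holds for Gaussian data, where $\tr\Sigma_h=\as\tr\Lambda_1$.

\begin{theorem}\label{thm:sharp}
Suppose that Assumption~\ref{ass:model} holds and that $\tr\Sigma_h\ge c_0\as$. There is $c>0$ for which the following hold.
\begin{enumerate}
\item If $\as\ge c_0n$, then $\Pr(\|\Qe-Q_\star\|_F\ge c)\to1$.
\item If Assumption~\ref{ass:dim} holds, $\ell$ is separated, $\|H_{12}w\|\ge c_0$ and $\as\ge c_0\sqrt n$, then $\Pr(\|\Qs-Q_\star\|_F\ge c)\to1$.
\end{enumerate}
\end{theorem}

The conditions on $\ell$ and $w$ in part (ii) ensure that the surrogate has a non-vanishing drift. Some such condition is needed, since $G=I$ gives ordinary PCA. Applying part (i) along subsequences shows that, for Gaussian data satisfying Assumption~\ref{ass:model}, the exact estimator is consistent if and only if $\as=o(n)$.

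\section{Adaptive transport geometries}\label{sec:geo}

\subsection{The two diagonal geometries}

\citet{XWY26} propose taking $\widehat H$ proportional to the diagonal part of $\widehat PS\widehat P+\tau_nI$. The choice $\widehat P=\Qp$ gives their residual geometry, and $\widehat P=I-\Qp$ gives their PCA-block geometry. The proportionality constant has no effect on either calibrated estimator, so we set it to one.

Suppose that $\tau_n\to\tau>0$ and that Assumptions~\ref{ass:model}(i), \ref{ass:model}(ii) and \ref{ass:dim} hold. Then $\widehat PS\widehat P$ is consistent in operator norm, by Lemma~\ref{lem:pca}. Taking the diagonal part does not increase the operator norm. Hence both geometries satisfy Assumption~\ref{ass:model}(iii), with no further restriction on $p$.

\subsection{A spiked example}

Let $r=1$ and $X_1\sim N(0,I_p+uu^\top)$, with $p\to\infty$ and $p=o(n)$. Take
\[
u=(\sqrt3/2,\,1/2,\,0,\dots,0)^\top,\qquad v=(-1/2,\,\sqrt3/2,\,0,\dots,0)^\top,
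\]
and use the PCA-block geometry with $\tau=1$. Then $H=I+\diag(3/2,1/2,0,\dots,0)$. The matrix $H_{22}$ has the eigenvalue $\ell=7/4$ in the direction of $v$, and its other eigenvalues equal one. Also $u^\top Hv=-\sqrt3/4$, $\Sigma_h=2I$ and $A=2H_{22}+\frac94I$. It follows that $q_n/p\to8/17$ and $b_\star/p\to1$.

Theorem~\ref{thm:exact} gives, for every such sequence $p$,
\[
\sqrt n\,u^\top\Qe v\Rightarrow N\bigl(\sqrt{3/34},\,2\bigr).
\]
When $p=o(\sqrt n)$, Theorem~\ref{thm:sur} gives
\[
\frac{\sqrt n}{p}\,u^\top\Qs v\to\sqrt{6/119}\quad\text{in probability},
\]
so the surrogate drift is larger by a factor of order $p$. When $p\ge c\sqrt n$, the surrogate is inconsistent by Theorem~\ref{thm:sharp}, although PCA and the exact estimator are both consistent.

\subsection{Implementation summary}

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Compute $S$, $\Qp$, $\widehat G_n$ and $\widehat\delta_n$.
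\item Solve \eqref{eq:pencil} on the grid of Theorem~\ref{thm:pencil}(ii), using Remark~\ref{rem:ridge} if necessary. Keep the point $\tilde t$ with the smallest value of $\widehat\delta_n^2/t+\psi(t)$.
\item Return a projector in $\mathcal Q(\tilde t)$.
\end{enumerate}
For asymptotic purposes the grid can be replaced by the single point $\widehat\delta_n/\widehat b^{1/2}$. By Theorem~\ref{thm:finite}, the result differs from $\Qe$ by $O_p(n^{-1})$ under Assumptions~\ref{ass:model} and \ref{ass:dim}, and so it also satisfies Theorem~\ref{thm:exact}.

\section{Discussion}

The exact weighted Wasserstein problem has a spectral solution, and the resulting estimator is asymptotically normal in the same range of dimensions as ordinary PCA. The surrogate has a different drift and can fail at much smaller dimensions. Our negative result concerns the global minimiser of $\mathcal J$, which is the estimator in the theorems of \citet{XWY26}. It makes no claim about the finite path search used in their experiments, and we report no experiments of our own.

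Some questions are not settled here. Theorem~\ref{thm:radius} locates the radius to first order, which is all that the drift requires. It does not show that $\Pr(R_n\le\widehat\delta_n^2)\to1-\alpha$ when $\as\to\infty$. When $\as$ is of order $n$, Remark~\ref{rem:anyp} expresses the drift through sample quantities, but we have not identified a deterministic limit for it.

\clearpage
\section*{Supplementary material}
\setcounter{section}{0}\renewcommand{\thesection}{S\arabic{section}}
\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}

\section{Overview and notation}

Section~\ref{s:det} proves the deterministic results, Section~\ref{s:cal} the calibration theorem, Section~\ref{s:clt} the limit theorems, and Section~\ref{s:low} the lower bounds. We abbreviate $Q_0=\Qp$ and $\Pi_\star=I-Q_\star$. In probabilistic arguments, inequalities between random quantities are understood to hold with probability tending to one.

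We use two elementary facts. The first concerns the chart $Q(K)$, which can be built on any orthogonal matrix $\Gamma$. With $M_K=(I+K^\top K)^{-1}$ and $\|K\|_F\le1$,
\begin{equation}\label{eq:chart}
\Gamma^\top Q(K)\Gamma=\begin{pmatrix}KM_KK^\top&KM_K\\M_KK^\top&M_K\end{pmatrix}
=\begin{pmatrix}KK^\top&K\\K^\top&I-K^\top K\end{pmatrix}+O(\|K\|_F^3).
\end{equation}
The remainder is bounded in nuclear norm with an absolute constant, because $M_K=I-K^\top KM_K$. Moreover $\|Q(K)-Q(0)\|_F^2=2\tr(KM_KK^\top)$. Hence every $Q\in\mathcal G_s$ with $\|Q-Q(0)\|_F\le1$ equals $Q(K)$ for a unique $K$, and $\|K\|_F\le\|Q-Q(0)\|_F$.

The second fact is the curvature of $a(Q)$. In the eigenbasis of $S$ put
\[
m=\sum_{i\le r}Q_{ii}=\sum_{j>r}(1-Q_{jj})=\tfrac12\|Q-Q_0\|_F^2,\qquad
x=\sum_{i\le r}\widehat\theta_iQ_{ii},\qquad y=\sum_{j>r}\widehat\theta_j(1-Q_{jj}).
\]
Then $x\ge\widehat\theta_rm$, $y\le\widehat\theta_{r+1}m$, $a(Q)-\widehat a=x-y$ and $\|(Q-Q_0)S^{1/2}\|_F^2=x+y$. Therefore
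\begin{equation}\label{eq:curv}
a(Q)-\widehat a\ge\frac{\widehat\theta_r-\widehat\theta_{r+1}}2\|Q-Q_0\|_F^2,\qquad
a(Q)-\widehat a\ge\frac{1-\omega}2\|(Q-Q_0)S^{1/2}\|_F^2 .
\end{equation}

\section{The exact problem: proofs of Theorems~\ref{thm:pencil} and \ref{thm:finite}}\label{s:det}

Choose $V$ so that $V^\top HV=\diag(c_1,\dots,c_s)$, and let $a_j=(V^\top SV)_{jj}\ge0$. Then
\begin{equation}\label{eq:scalar}
f_Q(t)=\frac{\delta^2}t+\sum_j\frac{a_j}{1-tc_j},\qquad a(Q)=\sum_ja_j,\qquad b(Q)=\sum_ja_jc_j .
\end{equation}
The function $f_Q$ is strictly convex on its domain $(0,1/\max_jc_j)$. We have $\gamma_p\widehat a\le b(Q)\le\gamma_1a(Q)$, and $\max_jc_j\ge\gamma_{r+1}$ by interlacing.

\begin{lemma}\label{lem:scalar}
In either case of Theorem~\ref{thm:pencil}, each $f_Q$ attains its minimum at a point $t_Q<t_+$, and
\begin{gather}
\sqrt{b(Q)}/\delta\le1/t_Q\le\sqrt{b(Q)}/\delta+\gamma_1,\label{eq:tQ}\\
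0\le\Phi(Q)-a(Q)-2\delta\sqrt{b(Q)}\le\gamma_1\delta^2.\label{eq:sand}
\end{gather}
\end{lemma}

\begin{proof}
In case (a) all $a_j$ are positive, so $f_Q$ diverges at both ends of its domain. In case (b), $f_Q'(t)\ge-\delta^2/t^2+b(Q)$, which vanishes at $t=\delta/\sqrt{b(Q)}\le\varepsilon/\gamma_1<t_+$. In both cases the minimum is attained at an interior point $t_Q<t_+$, where
\[
\delta^2/t_Q^2=\sum_ja_jc_j(1-t_Qc_j)^{-2}.
\]
The right side is at least $b(Q)$. It is at most $b(Q)(1-t_Q\gamma_1)^{-2}$ if $t_Q\gamma_1<1$, and otherwise the upper bound in \eqref{eq:tQ} is trivial. This proves \eqref{eq:tQ}.

Since $(1-tc_j)^{-1}\ge1+tc_j$, we have $f_Q(t)\ge a(Q)+\delta^2/t+tb(Q)$, which gives the lower bound in \eqref{eq:sand}. For $t\gamma_1<1$ we have $f_Q(t)\le a(Q)+\delta^2/t+b(Q)/(1/t-\gamma_1)$. The choice $1/t=\gamma_1+\sqrt{b(Q)}/\delta$ gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
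Fix $0<t<t_+$. We claim that the trace in \eqref{eq:dual}, minimised subject to $V^\top B_tV\succ0$, has minimum $\psi(t)$, attained exactly on $\mathcal Q(t)$. The trace and the constraint depend only on the range of $V$, so any basis may be used.

In case (b), $B_t\succ0$. Choose the basis so that $Y=B_t^{1/2}V$ has orthonormal columns. The trace is then $\tr(Y^\top B_t^{-1/2}SB_t^{-1/2}Y)$, and the claim is Ky Fan's principle together with its equality case.

In case (a), choose the basis so that $Y=S^{1/2}V$ has orthonormal columns. Let $\nu_1\ge\dots\ge\nu_p$ be the eigenvalues of $N=S^{-1/2}B_tS^{-1/2}$. Since $t\gamma_{r+1}<1$, the matrix $B_t$ has at least $s$ positive eigenvalues, and so has $N$. The $s$ smallest non-negative eigenvalues of \eqref{eq:pencil} are therefore $1/\nu_1,\dots,1/\nu_s$. The trace equals $\tr\{(Y^\top NY)^{-1}\}$, and by interlacing the $j$th largest eigenvalue of $Y^\top NY\succ0$ is at most $\nu_j$. So the trace is at least $\psi(t)$. Equality forces $\tr(Y^\top NY)=\nu_1+\dots+\nu_s$, and it holds exactly when the range of $Y$ is spanned by eigenvectors for $\nu_1,\dots,\nu_s$. This proves the claim.

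The function $\Phi^{1/2}$ is Lipschitz in $Q$, since second moments are bounded over the Wasserstein ball. Hence $\Phi$ attains its minimum. By Lemma~\ref{lem:scalar}, $f_Q(t)$ then attains its joint minimum over $Q$ and $t<t_+$. Minimising in the two possible orders gives (i).

For (ii), let $Q^*$ be a minimiser and put $t^*=t_{Q^*}$. By \eqref{eq:sand}, $a(Q^*)\le\Phi(Q_0)\le(\widehat a^{1/2}+\delta\gamma_1^{1/2})^2$. So \eqref{eq:tQ} gives
\[
\max\{\gamma_p,(\gamma_p\widehat a)^{1/2}/\delta\}\le1/t^*\le(\gamma_1\widehat a)^{1/2}/\delta+2\gamma_1=1/t_- .
\]
Thus $t_-\le t^*\le3\kappa t_-$, and some grid point $t$ satisfies $t\le t^*<(1+\beta)t$. By the claim and \eqref{eq:scalar}, $\psi$ is non-decreasing and $\psi\ge\widehat a$. For $Q\in\mathcal Q(\tilde t)$ it follows that
\[
\Phi(Q)\le\delta^2/t+\psi(t)\le(1+\beta)\delta^2/t^*+\psi(t^*)\le\min\Phi+\beta(\min\Phi-\widehat a).\qedhere
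\]
\end{proof}

To verify Remark~\ref{rem:ridge}, note that adding $\tau I$ to $S$ adds $\tau$ to each $a_j$. For $0<\lambda<1$, the new value of \eqref{eq:scalar} at $\lambda t$ is at most $f_Q(t)/\lambda+s\tau/(1-\lambda)$. The infimum of this bound over $\lambda$ is $\{f_Q(t)^{1/2}+(s\tau)^{1/2}\}^2$.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
In this proof, blocks and the chart refer to the eigenbasis of $S$, and $S=\diag(L_1,L_2)$. Put $D=D(S,H)$. For $i\le r<j$ we have $\widehat\theta_j/(\widehat\theta_i-\widehat\theta_j)\le1/(1-\omega)$. Also $\|H_{12}\|_F\le\sqrt r\gamma_1$. Hence
\begin{equation}\label{eq:Dbound}
\|D\|_F\le\sqrt{2r}\,\gamma_1/(1-\omega).
\end{equation}
Since $t_0\gamma_1\le\varepsilon$, the first assertion follows. Note that $\varepsilon\le(1-\omega)/10$, so case (b) of Theorem~\ref{thm:pencil} applies.

\emph{Step 1: localisation.} Let $0<t\gamma_1\le\varepsilon$ and $Q\in\mathcal Q(t)$. The range of $Q$ has a basis $Y$ with $SY=B_tY\diag(\mu_1,\dots,\mu_s)$ and $Y^\top B_tY=I$. Then $I\preceq Y^\top Y\preceq(1-\varepsilon)^{-1}I$. The Courant--Fischer principle, applied with the range of $Q_0$, gives $\mu_k\le\widehat\theta_{r+1}/(1-\varepsilon)$. For $i\le r$, row $i$ of the eigenvalue equation reads
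\[
Y_{ik}=-t(HY)_{ik}\frac{\mu_k}{\widehat\theta_i-\mu_k},\qquad\text{where}\quad
0\le\frac{\mu_k}{\widehat\theta_i-\mu_k}\le\frac{\omega}{1-\varepsilon-\omega}\le\frac{10}{9(1-\omega)} .
\]
The first $r$ rows of $tHY$ have Frobenius norm at most $\sqrt r\varepsilon(1-\varepsilon)^{-1/2}$. So the first $r$ rows of $Y$ have Frobenius norm at most $1.2\zeta$. The same holds for the orthonormal basis $Y(Y^\top Y)^{-1/2}$. Thus $\|Q-Q_0\|_F\le2\zeta$, and $Q=Q(K)$ with $\|K\|_F\le2\zeta$.

\emph{Step 2: expansion at fixed $t$.} The basis $Y_K=(K^\top,I)^\top$ satisfies $SY_K=B_tY_KM$ for some $s\times s$ matrix $M$. Put $E_1=H_{11}K+H_{12}$ and $E_2=H_{21}K+H_{22}$, so that $\|E_2\|\le2\gamma_1$. The two block rows are $L_1K=(K-tE_1)M$ and $L_2=(I-tE_2)M$. Eliminating $M$ gives
\[
L_1K-KL_2=t(KE_2-E_1)(I-tE_2)^{-1}L_2=(-tH_{12}+E_3)L_2,
\]
where
\[
E_3=t(KE_2-H_{11}K-tH_{12}E_2)(I-tE_2)^{-1},\qquad
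\|E_3\|_F\le\frac{3\varepsilon\|K\|_F+2\sqrt r\varepsilon^2}{1-2\varepsilon}\le C\varepsilon\zeta .
\]
Solving entry by entry gives $\|K-tD_{12}\|_F\le\|E_3\|_F/(1-\omega)\le C\zeta^2$. By \eqref{eq:chart},
\begin{equation}\label{eq:fixedt}
\|Q-Q_0-tD\|_F\le C\zeta^2 .
\end{equation}
With $t=t_0$, this is the last assertion of the theorem.

\emph{Step 3: the optimal $t$.} Let $Q$ minimise $\Phi$. Then $Q\in\mathcal Q(t_Q)$, and $t_Q\gamma_1\le\varepsilon$ by \eqref{eq:tQ}. Put $d=\|(Q-Q_0)S^{1/2}\|_F$. Since $b(Q)^{1/2}=\|H^{1/2}QS^{1/2}\|_F$, we have $|b(Q)^{1/2}-\widehat b^{1/2}|\le\gamma_1^{1/2}d$. Combining $\Phi(Q)\le\Phi(Q_0)$ with \eqref{eq:curv} and \eqref{eq:sand} gives
\[
\tfrac12(1-\omega)d^2\le2\delta\gamma_1^{1/2}d+\gamma_1\delta^2,\qquad\text{so}\qquad d\le5\delta\gamma_1^{1/2}/(1-\omega).
\]
Now \eqref{eq:tQ} gives $|1/t_Q-1/t_0|\le6\gamma_1/(1-\omega)$, and hence $\gamma_1|t_Q-t_0|\le6\varepsilon^2/(1-\omega)$. By \eqref{eq:Dbound}, $|t_Q-t_0|\,\|D\|_F\le C\zeta^2$. Together with \eqref{eq:fixedt}, this completes the proof.
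\end{proof}

\section{Calibration: proof of Theorem~\ref{thm:radius}}\label{s:cal}

We use the following law of large numbers. If $Y_{n1},\dots,Y_{nn}$ are independent and identically distributed in a Hilbert space, and the norms $\|Y_{n1}\|$ are uniformly integrable, then
\begin{equation}\label{eq:lln}
\E\Bigl\|n^{-1}\sum_iY_{ni}-\E Y_{n1}\Bigr\|\to0 .
\end{equation}
Indeed, after truncation at level $L$ the bounded part contributes at most $L/\sqrt n$, and the rest is uniformly small for large $L$.

For $M\in\R^{s\times r}$ put $N_M=U_{\star,\perp}MU_\star^\top+U_\star M^\top U_{\star,\perp}^\top$. Then $\vect(M)^\top h(x)=\frac12x^\top N_Mx$, so $J(x)^\top\vect(M)=N_Mx$. Consequently
\begin{equation}\label{eq:A}
\vect(M)^\top A\vect(M)=\tr(N_MHN_M\Sigma)\ge\lambda_{\min}(H)\tr(M\Lambda_1M^\top),\qquad\|N_M\|_F^2=2\|M\|_F^2 .
\end{equation}
The same formulas hold for the plug-in matrix $\widehat A$, with sample quantities in place of population ones.

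\begin{lemma}\label{lem:mom}
Under Assumption~\ref{ass:model}, $cI\preceq A\preceq CI$, $\E\|X_1\|^4\le C\as^2$, $\tr\Sigma_h\le C\as$ and $\|\Sigma_h\|\le C$. The variables $\|h(X_1)\|^2/\as$ are uniformly integrable, and so are the variables $(\xi_1^\top M\eta_1)^2$ with $\|M\|_F\le1$.
\end{lemma}

\begin{proof}
The bounds on $A$ follow from \eqref{eq:A}. Let $u_j$ be the columns of $\Gamma$. By Jensen's inequality,
\[
\frac{\|\eta_1\|^4}{\as^2}\le\sum_{j>r:\ \theta_j>0}\frac{\theta_j}{\as}\,\frac{(u_j^\top X_1)^4}{\theta_j^2}.
\]
Convex combinations of a uniformly integrable family are uniformly integrable. So $\|\eta_1\|^4/\as^2$ is uniformly integrable, and likewise $\|\xi_1\|^4$. Next, $\|h(X_1)\|^2/\as=\|\xi_1\|^2\|\eta_1\|^2/\as\le\|\xi_1\|^4+\|\eta_1\|^4/\as^2$. Finally, if $M$ has rows $m_k^\top$, then $(\xi_1^\top M\eta_1)^2\le r\sum_{k\le r}\{\xi_{1k}^4+(m_k^\top\eta_1)^4\}$. The moment bounds follow by taking expectations.
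\end{proof}

\begin{lemma}\label{lem:pca}
Under Assumptions~\ref{ass:model}(i), \ref{ass:model}(ii) and \ref{ass:dim}, we have $\max_i\|X_i\|^2=o_p(n)$. Both $\|S_{12}\|_F$ and $\|Q_0-Q_\star\|_F$ are $O_p\{(\as/n)^{1/2}\}$. The ratios $\tr(S_{22})/\as$ and $\widehat a/\as$ tend to one in probability. Under Assumption~\ref{ass:model}(iii), so does $\widehat b/b_\star$.
\end{lemma}

\begin{proof}
Let $X_i'$ be independent copies and put $Y_i=(X_iX_i^\top-X_i'X_i'^\top)/n$. L\'evy's inequality for independent symmetric summands \citep[Proposition 2.3]{LT91} gives, for each $t>0$,
\[
\Pr\bigl(\max_i\|Y_i\|>t\bigr)\le2\Pr\Bigl(\Bigl\|\sum_iY_i\Bigr\|>t\Bigr)\to0 .
\]
Hence $n\Pr(\|Y_1\|>t)\to0$. Now $\Pr(\|Y_1\|>t)\ge\Pr(\|X_1\|^2>2tn)\Pr(\|X_1'\|^2\le tn)$, and the last factor tends to one because $\tr\Sigma=o(n)$. A union bound gives the first claim.

Next, $\E\|S_{12}\|_F^2=\tr\Sigma_h/n\le C\as/n$. Let $\widehat V$ contain the last $s$ sample eigenvectors, with diagonal matrix of eigenvalues $L_2$. Then
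\[
L_2\widehat V^\top U_\star-\widehat V^\top U_\star S_{11}=\widehat V^\top U_{\star,\perp}S_{21}.
\]
The spectra of $L_2$ and $S_{11}$ are at least $c_0/2$ apart, so $\|Q_0-Q_\star\|_F=\sqrt2\|\widehat V^\top U_\star\|_F\le C\|S_{12}\|_F$.

By Chebyshev's inequality, $\|Q_\star S^{1/2}\|_F^2=\tr S_{22}=\as\{1+o_p(1)\}$ and $\|H^{1/2}Q_\star S^{1/2}\|_F^2=b_\star\{1+o_p(1)\}$. The remaining claims follow from $\|(Q_0-Q_\star)S^{1/2}\|_F=o_p(1)$ and $\|\widehat H-H\|=o_p(1)$.
\end{proof}

\begin{lemma}\label{lem:quant}
Let Assumption~\ref{ass:model} hold. If the L\'evy distance between a sequence of laws and the law of $T_n/\as$ tends to zero, then their $(1-\alpha)$-quantiles are $q_n/\as+o(1)$.
\end{lemma}

\begin{proof}
Let $q_n(\beta)$ and $z_\beta$ be the $\beta$-quantiles of $T_n$ and of $N(0,1)$. The variable $T_n^{1/2}$ is a $\lambda_1^{1/2}$-Lipschitz function of a standard Gaussian vector, and $\lambda_1\le C$. The Gaussian isoperimetric inequality \citep[Chapter 10]{BLM13} therefore gives
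\[
0\le q_n(\beta')^{1/2}-q_n(\beta)^{1/2}\le C(z_{\beta'}-z_\beta),\qquad\beta<\beta'.
\]
Markov's inequality gives $q_n(\beta)\le C\as/(1-\beta)$. So the functions $q_n(\cdot)/\as$ are equicontinuous at $1-\alpha$. A law within L\'evy distance less than $t$ has its $(1-\alpha)$-quantile between $q_n(1-\alpha-t)/\as-t$ and $q_n(1-\alpha+t)/\as+t$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
(i) Let $\widehat\xi_i$ and $\widehat\eta_i$ be the two blocks of $X_i$ in the sample eigenbasis, and let $L_1=\diag(\widehat\theta_1,\dots,\widehat\theta_r)$. The plug-in scores $\widehat h_i=\vect(\widehat\eta_i\widehat\xi_i^\top)$ have sample mean zero. The sample form of \eqref{eq:A} gives $\widehat A\succeq\gamma_p(L_1\otimes I_s)$. By Markov's inequality,
\[
\alpha\widehat q_n\le\frac1n\sum_i\widehat h_i^\top\widehat A^{-1}\widehat h_i
\le\frac1{n\gamma_p}\sum_i\|\widehat\eta_i\|^2\,\widehat\xi_i^\top L_1^{-1}\widehat\xi_i\le\frac r{\gamma_p}\max_i\|\widehat\eta_i\|^2 .
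\]
The last step uses $n^{-1}\sum_i\widehat\xi_i\widehat\xi_i^\top=L_1$. Since $n\widehat a=\sum_i\|\widehat\eta_i\|^2$, part (i) follows.

(ii) Markov's inequality gives $q_n\le\tr\Psi/\alpha\le C\as$. For $x>0$ we have $\E e^{-xT_n}\le(2x\tr\Psi)^{-1/2}$. Taking $x=1/(2t\tr\Psi)$ yields $\Pr(T_n\le t\tr\Psi)\le(et)^{1/2}$. Hence $q_n\ge(1-\alpha)^2\tr\Psi/e\ge c\tr\Sigma_h$.

A change of orthonormal bases in the two sample subspaces conjugates $\widehat A$ and $\widehat\Sigma_h$ by one orthogonal matrix, and so leaves $\widehat q_n$ unchanged. Write $Q_0=Q(K)$ and use the bases given by
\[
O\Gamma=\Gamma\begin{pmatrix}I&K\\-K^\top&I\end{pmatrix}\diag\bigl\{(I+KK^\top)^{-1/2},(I+K^\top K)^{-1/2}\bigr\}.
\]
The matrix $O$ is orthogonal, and $\|O-I\|_F^2=O_p(\as/n)$ by Lemma~\ref{lem:pca}. With $h_i=h(X_i)$ we have $\widehat h_i=h(O^\top X_i)$, so $\|\widehat h_i-h_i\|\le2\|X_i\|\,\|(O^\top-I)X_i\|$. Thus
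\[
n^{-1}\sum_i\|\widehat h_i-h_i\|^2\le4\max_i\|X_i\|^2\,\|S\|\,\|O-I\|_F^2=o_p(\as).
\]
The quadratic form of $\widehat A$ is $\tr(N_M\,O^\top\widehat HO\,N_M\,O^\top SO)$. Comparison with \eqref{eq:A} gives $\|\widehat A-A\|=o_p(1)$. Put $y_i=A^{-1/2}h_i$ and $\widehat y_i=\widehat A^{-1/2}\widehat h_i$. Then $n^{-1}\sum_i\|\widehat y_i-y_i\|^2=o_p(\as)$. By the Cauchy--Schwarz inequality, $\widehat\Psi=n^{-1}\sum_i\widehat y_i\widehat y_i^\top$ is within $o_p(\as)$ of $n^{-1}\sum_iy_iy_i^\top$ in nuclear norm. Applying \eqref{eq:lln} to $y_iy_i^\top/\as$ and to its trace gives
\[
\|\widehat\Psi-\Psi\|_F=o_p(\as),\qquad\tr\widehat\Psi-\tr\Psi=o_p(\as).
\]
Let $\widehat\lambda_j$ be the ordered eigenvalues of $\widehat\Psi$. Given the data, $\sum_j(\widehat\lambda_j-\lambda_j)\chi_j^2$ has mean $o_p(\as)$. By the Hoffman--Wielandt inequality, its variance is at most $2\|\widehat\Psi-\Psi\|_F^2=o_p(\as^2)$. Lemma~\ref{lem:quant} now gives $\widehat q_n=q_n+o_p(\as)$.

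(iii) We use a dimension-free version of the linearise-and-correct argument of \citet{XWY26}. Put $\widetilde A=n^{-1}\sum_iJ(X_i)\widehat HJ(X_i)^\top$. As above, $\|\widetilde A-A\|=o_p(1)$. Put $\bar y=\widetilde A^{-1/2}n^{-1}\sum_ih_i$, so that $\|\bar y\|=o_p(1)$. We have
\[
h(x+d)=h(x)+J(x)d+h(d),\qquad\|h(d)\|\le\|d\|^2 .
\]
Take any coupling $(X,X+d)$ of $\widehat{\mathbb P}_n$ with a law under which $h$ has mean zero, and let $R=\E(d^\top\widehat G_nd)$ be its cost. The Cauchy--Schwarz inequality gives $\|\widetilde A^{-1/2}\E J(X)d\|\le R^{1/2}$. Hence $\|\bar y\|\le R_n^{1/2}+CR_n$.

Conversely, for $z\in\R^{rs}$, move $X_i$ by $d_i(z)=\widehat HJ(X_i)^\top\widetilde A^{-1/2}z$. This costs $\|z\|^2$, and the resulting law is feasible if
\[
z=-\bar y-\widetilde A^{-1/2}n^{-1}\sum_ih\{d_i(z)\}.
\]
The right side is continuous in $z$, with norm at most $\|\bar y\|+C\|z\|^2$. Once $4C\|\bar y\|\le1$, it maps the ball of radius $\|\bar y\|+4C\|\bar y\|^2$ into itself. By Brouwer's theorem, $R_n^{1/2}\le\|\bar y\|+4C\|\bar y\|^2$. The two bounds give
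\[
nR_n=n\|\bar y\|^2\{1+o_p(1)\}=\|Z_n\|^2+o_p(\as),\qquad Z_n=n^{-1/2}\sum_iy_i .
\]

Let $P$ project onto the leading $k$ eigenvectors of $\Psi$, with $P=I$ if $k\ge rs$. Expand $\|(I-P)Z_n\|^2/\as$ as a double sum. By \eqref{eq:lln}, its diagonal part is $\sum_{j>k}\lambda_j/\as+o_p(1)$. Its off-diagonal part has mean zero and variance at most $2\sum_{j>k}\lambda_j^2/\as^2\le C/k$. The variable $\sum_{j>k}\lambda_j\chi_j^2/\as$ has mean $\sum_{j>k}\lambda_j/\as$ and obeys the same variance bound. For fixed $k$, the vector $PZ_n/\as^{1/2}$ satisfies Lindeberg's condition by Lemma~\ref{lem:mom}. Letting $n\to\infty$ and then $k\to\infty$ shows that the L\'evy distance between the laws of $nR_n/\as$ and $T_n/\as$ tends to zero. Lemma~\ref{lem:quant} completes the proof.
\end{proof}

\section{Limit theory: proofs of Theorems~\ref{thm:exact} and \ref{thm:sur}}\label{s:clt}

\subsection{Ordinary PCA under fourth moments}

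The next lemma is a fourth-moment counterpart of the Gaussian result of \citet{KL16}. Its proof uses the leave-one-out resolvent method of random matrix theory \citep{BS10}.

\begin{lemma}\label{lem:lin}
Under Assumptions~\ref{ass:model} and \ref{ass:dim}, there are deterministic matrices $\mathcal B_n$, determined by $n$ and the law of $X_1$, with $\|\mathcal B_n\|\le C\as/n$ and
\[
\langle M,Q_0-Q_\star-\mathcal B_n\rangle=-2\langle\cL^{-1}M_{12},S_{12}\rangle+o_p(n^{-1/2})
\]
for every deterministic symmetric sequence $M$ with $\|M\|_*\le C$. Under the sign symmetry of Theorem~\ref{thm:exact}(ii), $\mathcal B_n$ is block diagonal.
\end{lemma}

\begin{proof}
Fix a smooth compactly supported function $\phi_0$ that is zero on $(-\infty,c_0/3]$ and one on $[2c_0/3,C_0+1]$. Put $\phi(t)=\phi_0(t-\theta_{r+1})$. Then $\phi(\Sigma)=\Pi_\star$, and $\phi(S)=I-Q_0$ with probability tending to one. Define $\mathcal B_n=\Pi_\star-\E\phi(S)$. Under sign symmetry, the law of $S$ is invariant under conjugation by $\Pi_\star-Q_\star$, so $\mathcal B_n$ is block diagonal.

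By the Helffer--Sj\"ostrand formula \citep[Section 2.2]{Dav95}, there is a complex measure $\nu$ on $\mathbb C\setminus\R$, supported in $\{|z|\le C\}$, such that
\begin{equation}\label{eq:HS}
\phi(t)=\int\frac{\nu(\mathrm dz)}{t-z}\quad(t\in\R),\qquad\int|\mathrm{Im}\,z|^{-4}\,|\nu|(\mathrm dz)\le C .
\end{equation}
The constants are uniform in $n$, because $\phi$ is a bounded translate of $\phi_0$.

Fix $z$ in the support of $\nu$, and put $d=|\mathrm{Im}\,z|$, $X=X_1$ and $S'=S-XX^\top/n$. Define
\[
R=(S-z)^{-1},\qquad R'=(S'-z)^{-1},\qquad R_0=(\Sigma-z)^{-1},\qquad g=(1+X^\top R'X/n)^{-1}.
\]
The three resolvents have norm at most $1/d$, and $R'$ is independent of $X$. The Sherman--Morrison formula gives $R=R'-gR'XX^\top R'/n$ and $RX=gR'X$. For $t\ge0$, the imaginary part of $z/(t-z)$ is a non-negative multiple of $\mathrm{Im}\,z$. Hence $|z/g|\ge d$, and so
\begin{equation}\label{eq:g}
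|g|\le C/d,\qquad|g-1|\le Cd^{-2}\min(1,\|X\|^2/n).
\end{equation}
Let $x,y$ be real unit vectors. We repeatedly use $\E|v^\top X|^4\le C\|v\|^4$ for complex $v$, conditionally on $S'$.

\emph{Bias.} We have $\E(RS)=\E(RXX^\top)=\E(gR'XX^\top)$ and $\E(R'XX^\top)=\E(R')\Sigma$. Since $R_0-R=R(S-\Sigma)R_0$,
\[
x^\top(R_0-\E R)y=\E\{(g-1)(x^\top R'X)(X^\top R_0y)\}+n^{-1}\E\{g(x^\top R'X)(X^\top R'\Sigma R_0y)\}.
\]
By \eqref{eq:g}, H\"older's inequality and Lemma~\ref{lem:mom}, the modulus of the right side is at most $Cd^{-4}\as/n$. Integrating against $\nu$ gives $\|\mathcal B_n\|\le C\as/n$.

\emph{Fluctuation.} Put $Y(z)=x^\top(R+R_0SR_0)y$, and let $Y'(z)$ be the same expression with $S'$ in place of $S$. The Efron--Stein inequality \citep[Theorem 3.1]{BLM13} gives $\E|Y-\E Y|^2\le n\E|Y-Y'|^2$. Moreover,
\[
n(Y-Y')=g\bigl\{(x^\top R_0X)(X^\top R_0y)-(x^\top R'X)(X^\top R'y)\bigr\}+(1-g)(x^\top R_0X)(X^\top R_0y).
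\]
The first term has $L^2$ norm at most $Cd^{-2}(\E\|R'-R_0\|^2)^{1/2}$. Here $\|R'-R_0\|\le Cd^{-2}\min(1,\|S'-\Sigma\|)$, and $\|S'-\Sigma\|\to0$ in probability. For the second term, the variables $d^4|x^\top R_0X|^2|X^\top R_0y|^2$ are uniformly integrable and $\|X\|^2/n\to0$ in probability, so \eqref{eq:g} applies. Both terms therefore have $L^2$ norm at most $\epsilon_nd^{-4}$, where $\epsilon_n\to0$ does not depend on $x$, $y$ or $z$.

Integrating against $\nu$ and using Minkowski's inequality, we find that the matrix
\[
\phi(S)-\E\phi(S)-\Upsilon,\qquad\Upsilon=-\int R_0(S-\Sigma)R_0\,\nu(\mathrm dz),
\]
has bilinear forms of $L^2$ norm $o(n^{-1/2})$, uniformly in $x$ and $y$. By the spectral decomposition of $M$, its inner product with $M$ is also $o(n^{-1/2})$ in $L^2$.

By \eqref{eq:HS}, in the basis $\Gamma$ the $(i,j)$ entry of $\Upsilon$ is that of $S-\Sigma$ multiplied by the divided difference of $\phi$ at $\theta_i,\theta_j$. This factor is $1/(\theta_i-\theta_j)$ for $i\le r<j$, and zero within the diagonal blocks. Thus $\langle M,\Upsilon\rangle=2\langle\cL^{-1}M_{12},S_{12}\rangle$. Finally, $Q_0-Q_\star-\mathcal B_n=\E\phi(S)-\phi(S)$ with probability tending to one.
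\end{proof}

\subsection{The exact estimator}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Theorem~\ref{thm:radius}(ii) and Lemma~\ref{lem:pca}, $\varepsilon=O_p(n^{-1/2})$ and $\widehat q_n/\widehat b=q_n/b_\star+o_p(1)$, with $q_n/b_\star\le C$. Also $\omega\le1-c$. Theorem~\ref{thm:finite} gives
\[
\sqrt n(\Qe-Q_0)=(\widehat q_n/\widehat b)^{1/2}D(S,\widehat H)+O_p(n^{-1/2}),
\]
and this is trivial if $\widehat\delta_n=0$. The bound \eqref{eq:Dbound}, applied to $\Sigma$, gives $\|\Delta_n\|_F\le C$.

It remains to compare $D(S,\widehat H)$ with $D(\Sigma,H)$. Take a contour of bounded length that encloses $[\theta_r,\theta_1]$ but not $[0,\theta_{r+1}]$, and stays at distance at least $c_0/2$ from both intervals. By the residue theorem, $D(S,\widehat H)=-(E+E^\top)$, where
\[
E=\frac1{2\pi\mathrm i}\oint(I-Q_0)(z-S)^{-1}\widehat H(z-S)^{-1}SQ_0\,\mathrm dz .
\]
The same formula holds for the population quantities. Each factor is bounded and consistent in operator norm, uniformly on the contour. So $\|D(S,\widehat H)-D(\Sigma,H)\|=o_p(1)$. This difference has rank at most $4r$, so its Frobenius norm is also $o_p(1)$. This proves (i), the rate coming from Lemma~\ref{lem:pca}.

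The expansion in (ii) follows from (i) and Lemma~\ref{lem:lin}. Its summands are centred and satisfy Lindeberg's condition by Lemma~\ref{lem:mom}. For a fixed law, $\sqrt n\mathcal B_n\to0$, and (iii) follows by applying (ii) to each entry.
\end{proof}

\subsection{The surrogate estimator}

\begin{proof}[Proof of Theorem~\ref{thm:sur}]
Put $e_n=\as/\sqrt n\to0$, and note that $(\as/n)^{1/2}\le Ce_n$ and $m_n\le Ce_n$. Let $d=\|\Qs-Q_0\|_F$. The function $\rho_{\widehat G_n}(Q)^{1/2}=\|\widehat H^{1/2}Q\|$ is $C$-Lipschitz in $Q$. Optimality therefore gives $a(\Qs)^{1/2}\le\widehat a^{1/2}+C\widehat\delta_nd$. By \eqref{eq:curv},
\[
cd^2\le2C\widehat a^{1/2}\widehat\delta_nd+C^2\widehat\delta_n^2d^2 .
\]
Since $\widehat\delta_n=o_p(1)$ and $\widehat a^{1/2}\widehat\delta_n=O_p(e_n)$, we obtain $d=O_p(e_n)$. With Lemma~\ref{lem:pca}, this shows that $\Qs=Q(\widehat K)$ and $\widehat K=O_p(e_n)$.

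Fix $L>0$. The following estimates hold uniformly over $\|K\|_F\le Le_n$. Put $a_2=\tr S_{22}$ and $\widehat\ell=\lambda_{\max}(\widehat H_{22})$. By \eqref{eq:chart} and $\|S-\Sigma\|=o_p(1)$,
\[
a\{Q(K)\}-a_2=2\langle S_{12},K\rangle+\langle K,\cL K\rangle+o_p(e_n^2)=O_p(e_n^2).
\]
Next, $\rho_{\widehat G_n}\{Q(K)\}$ is the largest eigenvalue of
\[
M_K^{1/2}\bigl(\widehat H_{22}+\widehat H_{21}K+K^\top\widehat H_{12}+K^\top\widehat H_{11}K\bigr)M_K^{1/2}.
\]
By Weyl's inequality,
\[
\rho_{\widehat G_n}\{Q(K)\}=\lambda_{\max}(\widehat H_{22}+H_{21}K+K^\top H_{12})+o_p(e_n)=\widehat\ell+O_p(e_n).
\]
Both $a_2$ and $\widehat\ell$ are bounded away from zero, and $(a_2/\widehat\ell)^{1/2}\widehat\delta_n=m_n+o_p(e_n)$. Expanding the two square roots in $\mathcal J$ gives
\begin{equation}\label{eq:local}
2a_2^{1/2}\bigl[\mathcal J\{Q(K)\}-\mathcal J(Q_\star)\bigr]=F_n(K)-F_n(0)+o_p(e_n^2).
\end{equation}
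Strong convexity gives $F_n(K)-F_n(\widetilde K)\ge c_0\|K-\widetilde K\|_F^2$. Also $F_n(K)-F_n(0)\ge c_0\|K\|_F^2-O_p(e_n)\|K\|_F$ for all $K$, so $\widetilde K=O_p(e_n)$. Comparing \eqref{eq:local} at $\widehat K$ and $\widetilde K$ gives $\|\widehat K-\widetilde K\|_F^2=o_p(e_n^2)$. This proves (i).

If $\ell$ is separated, first-order perturbation of a simple eigenvalue and $\|\widehat H-H\|=o_p(1)$ give
\[
\lambda_{\max}(\widehat H_{22}+H_{21}K+K^\top H_{12})=\widehat\ell+2\langle H_{12}ww^\top,K\rangle+o_p(e_n).
\]
So \eqref{eq:local} holds with $F_n(K)$ replaced by $2\langle S_{12}+m_nH_{12}ww^\top,K\rangle+\langle K,\cL K\rangle$. The same comparison proves (ii).

For (iii), first-order perturbation of a multiple eigenvalue gives
\[
\lambda_{\max}(H_{22}+E)=\ell+\lambda_{\max}(W^\top EW)+O(\|E\|^2)
\]
for symmetric $E$. Hence $n\{F_n(\Xi/\sqrt n)-m_n\ell\}$ is within $o_p(1)$, uniformly on bounded sets, of the objective in (iii) with $(Z,\Theta)$ replaced by $\sqrt n(S_{12},\widehat H_{22}-H_{22})$. That objective is strongly convex, so its minimiser is a continuous function of $(Z,\Theta)$. The same comparison and the continuous mapping theorem complete the proof.
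\end{proof}

\section{Sharpness: proof of Theorem~\ref{thm:sharp}}\label{s:low}

\begin{proof}[Proof of part (i)]
Here $\as\ge c_0n$, and Assumption~\ref{ass:dim} is not available. Put $T=\widehat\theta_1+\dots+\widehat\theta_r$.

\emph{Step 1: the relative radius is small.} By Lemma~\ref{lem:mom},
\[
\E\|S\|_F^2\le\|\Sigma\|_F^2+n^{-1}\E\|X_1\|^4\le C(\as+\as^2/n)=o(\as^2).
\]
So $T\le\sqrt r\|S\|_F=o_p(\as)$. Chebyshev's inequality gives $\tr S/\tr\Sigma\to1$ in probability, and hence $\widehat a\ge\as/2$. Also $\max_i\|X_i\|^2\le(\sum_i\|X_i\|^4)^{1/2}=O_p(\sqrt n\as)$. Theorem~\ref{thm:radius}(i) gives $\varepsilon^2=O_p(n^{-1/2})$.

\emph{Step 2: the population subspace misses part of $T$.} We have
\[
\frac n{\as}\|S_{12}\|_F^2=\frac1{n\as}\sum_i\|h_i\|^2+\frac1{n\as}\sum_{i\ne j}h_i^\top h_j .
\]
By \eqref{eq:lln}, the first term is at least $c_0+o_p(1)$. The second has mean zero and variance at most $2\|\Sigma_h\|\tr\Sigma_h/\as^2\to0$. Thus some row of $S_{12}$, say row $k$, has norm at least a constant $c_1>0$. Equivalently, $u_k^\top Sy\ge c_1$ for some unit vector $y$ in the range of $Q_\star$, where $u_k$ is column $k$ of $U_\star$.

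Since $r$ is fixed, $S_{11}-\Lambda_1\to0$ in probability, so $\|S_{11}\|\le2C_0$. Replace $u_k$ by $(u_k+ty)/(1+t^2)^{1/2}$, with $t=c_1/(2C_0)$. The explained variance increases by at least $(2tc_1-2C_0t^2)/(1+t^2)$, which is a positive constant. Hence $T\ge\tr S_{11}+c$. As $\tr S_{11}\le2rC_0$, there is $c_2>0$ such that
\[
(\tr S_{11}/T)^{1/2}\le1-c_2 .
\]

\emph{Step 3: the exact estimator captures nearly all of $T$.} By Theorem~\ref{thm:pencil} and \eqref{eq:tQ}, $\Qe\in\mathcal Q(t)$ for some $t$ with $t\|\widehat H\|\le\varepsilon$. If $\widehat\delta_n=0$, take $t=0$. Let the columns of $Y$ be an orthonormal basis of the orthogonal complement of the range of $B_t^{1/2}\Qe$. They span a leading $r$-dimensional invariant subspace of $B_t^{-1/2}SB_t^{-1/2}$.

Put $U=B_t^{-1/2}Y$, so that $\|U\|\le(1-\varepsilon)^{-1/2}$. Since $B_t\preceq I$, we have $\|S^{1/2}U\|_F^2\ge T$. Since $\Qe B_tU=0$, we have $\|\Qe U\|_F=t\|\Qe\widehat HU\|_F\le\sqrt r\varepsilon\|U\|$. Using $\|S\|\le T$,
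\[
T^{1/2}\le\|S^{1/2}\Pi_\star U\|_F+\|S^{1/2}Q_\star U\|_F
\le\|U\|\Bigl\{(\tr S_{11})^{1/2}+T^{1/2}\bigl(\|\Qe-Q_\star\|_F+\sqrt r\varepsilon\bigr)\Bigr\}.
\]
Steps 1 and 2 now give $\|\Qe-Q_\star\|_F\ge c_2-o_p(1)$.
\end{proof}

\begin{proof}[Proof of part (ii)]
By Theorem~\ref{thm:radius}(ii) and Lemma~\ref{lem:pca}, $\widehat a^{1/2}\widehat\delta_n\ge c\as/\sqrt n\ge c_1$ for a constant $c_1>0$. For small $t>0$ put $Q_t=Q(-tH_{12}ww^\top)$. Since $\ell$ is separated,
\[
\rho_G(Q_t)=\ell-2t\|H_{12}w\|^2+O(t^2),
\]
uniformly in $n$. So there is $c_2>0$ such that $\rho_G(Q_t)^{1/2}\le\ell^{1/2}-c_2t$ for all sufficiently small $t$. By \eqref{eq:chart}, $\tr\{\Sigma(Q_t-Q_\star)\}\le Ct^2$.

Consider any $Q\in\mathcal G_s$ with $\|Q-Q_\star\|_F\le t^2$. We have $\tr(\Sigma Q)\ge\tr(\Sigma Q_\star)$ and $\|Q_t-Q\|_*\le2r$. Hence, uniformly in such $Q$,
\[
a(Q_t)-a(Q)\le Ct^2+o_p(1),\qquad
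\rho_{\widehat G_n}(Q)^{1/2}-\rho_{\widehat G_n}(Q_t)^{1/2}\ge c_2t-Ct^2-o_p(1).
\]
Both $a(Q)$ and $a(Q_t)$ are at least $\widehat a$. For small fixed $t$ it follows that
\[
\widehat a^{1/2}\{\mathcal J(Q_t)-\mathcal J(Q)\}\le Ct^2-c_1c_2t+o_p(1).
\]
Fix $t$ so small that $Ct^2<c_1c_2t$. With probability tending to one, $Q_t$ then has a strictly smaller value of $\mathcal J$ than every $Q$ within distance $t^2$ of $Q_\star$. Therefore $\|\Qs-Q_\star\|_F>t^2$ with probability tending to one.
\end{proof}

\end{document}
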